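\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\let\on=\operatorname
\def\R{\mathbb R}
\def\p{\partial}
\def\ep{\varepsilon}
\def\Imm{\on{Imm}}
\def\Emb{\on{Emb}}
\def\Diff{\on{Diff}}
\def\Tr{\on{Tr}}
\def\vol{\on{vol}}
\def\grad{\on{grad}}
\def\ip#1#2{\langle #1,#2\rangle}

\begin{document}
\title[The geodesic boundary value problem on shape space]{The geodesic boundary value problem for curvature weighted metrics on shape space of hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper treats the existence problem for geodesics that was left open by Michor and Mumford for plane curves and by Bauer, Harms, and Michor for hypersurfaces in $\R^n$. We consider the metrics on shape space induced by
$$G^\Phi_f(h,k)=\int_M\Phi(\Tr(L))\,\ip hk\,\vol(g),\qquad \Phi>0,\quad \Phi''>0,$$
where $\Tr(L)$ is the mean curvature. The main example is the $G^A$-metric, where $\Phi(\mu)=1+A\mu^2$. We prove in every dimension that the boundary value problem generically has no smooth solution. Given any embedded shape, a generic second shape cannot be joined to it by a smooth geodesic, of any length, unless one of the two encloses the other. For nearby nested shapes we construct smooth geodesics. Under an explicit pointwise inequality we show that, for the $G^A$-metric, these are the unique shortest paths in all of shape space.
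\end{abstract}
\maketitle

\section*{Contents}
\noindent
1 Introduction\\
2 Shape space and notation\\
3 The zeros of the normal speed\\
4 The Jacobi operator\\
5 Non-existence of geodesics on $B_i(M,\R^n)$\\
6 Geodesics between nested shapes\\
7 Shortest paths for the $G^A$-metric

\section{Introduction}

In Riemannian shape analysis two shapes are compared by computing a geodesic between them. For curvature weighted metrics such geodesics have been computed numerically for twenty years, without a proof that they exist. We show that the answer depends on the relative position of the two shapes.

\subsection{Reading suggestions}
The results are summarized in section~\ref{in:co} and stated precisely in sections~\ref{th:non}, \ref{th:ex}, and~\ref{th:min}. The reason for non-existence is visible in the short lemma of section~\ref{ja:model}, which can be read on its own. Sections~\ref{ex} and~\ref{min} need only the notation of section~\ref{no}.

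\subsection{Curvature weighted metrics and horizontal energy}
Let $M$ be a closed connected oriented manifold of dimension $n-1\ge1$. Shape space is $B_i=\Imm(M,\R^n)/\Diff(M)$. Throughout, $\Phi:\R\to\R$ is smooth and even, with
$$\Phi>0,\qquad\Phi''>0.$$
A path of immersions $f:[0,1]\times M\to\R^n$ with unit normal $\nu$, normal speed $a=\ip{f_t}\nu$, and mean curvature $\mu$ has horizontal energy
$$E(f)=\frac12\int_0^1\!\!\int_M\Phi(\mu)\,a^2\vol(g)\,dt.$$
By a \emph{geodesic} we mean a critical point of $E$ with fixed endpoints which is smooth on $[0,1]\times M$. We call it \emph{monotone} if $a$ has no zero. Two embedded shapes are \emph{nested} if one lies in the open bounded region enclosed by the other.

\subsection{Where this paper comes from}
Michor and Mumford \cite{MM06,MM05} introduced the $G^A$-metric because the unweighted metric has vanishing geodesic distance. In \cite{MM06} they raised the problem of existence and uniqueness of geodesics and recast it as an anisotropic Plateau problem. Bauer, Harms, and Michor \cite{BHM} developed almost local metrics for hypersurfaces and solved many boundary value problems numerically. They pointed out that no proof of the existence of critical points of $E$ was available. See also the survey \cite[section~5]{BBM}. The exact solutions in these works, such as concentric spheres, come from symmetry.

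More is known for other metrics. Shortest paths for conformal weights on plane curves were studied by Shah \cite{Shah}. For suitable Sobolev metrics, minimizing geodesics exist between curves \cite{Bru} and between surfaces \cite{BMW}. There the metric controls a norm stronger than $C^1$, which $G^\Phi$ does not.

\subsection{Contributions of this work}\label{in:co}
\begin{itemize}
\item \emph{Generic non-existence} (section~\ref{th:non}). Fix any shape. Outside a meager set of second shapes, every geodesic between the two is monotone. So for a generic pair of embedded shapes which intersect, or lie side by side, $E$ has no smooth critical point at all. Such pairs can be arbitrarily close in $C^\infty$.
\item \emph{Existence} (section~\ref{th:ex}). For every immersion $f_0$, every function $a_0>0$, and all small $\ep>0$, there is a geodesic from $f_0$ to $f_0+\ep a_0\nu$. These endpoints fill an open set of shapes. So the exception for monotone geodesics is necessary.
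\item \emph{Minimality and uniqueness} (section~\ref{th:min}). For the $G^A$-metric, an explicit inequality implies that this geodesic is the only minimizer of $E$ among all paths of immersions. The inequality holds for any $f_0$ and $a_0>0$ if $A$ is small, and for every $A$ near round spheres with constant $a_0$.
\end{itemize}
We do not treat weights depending on the volume, non-smooth minimizers, or existence for distant nested shapes.

\subsection{Methods and related work}
The linearized geodesic equation degenerates where $a=0$. There it is modeled on $w_{tt}=(x^2w_{xx})_{xx}$. It was suggested in \cite{MM06} that the linearization is hypoelliptic, but the model has the singular solutions $|x|$ and $x\log|x|$. We show that avoiding singularities imposes infinitely many conditions on the boundary values. An a priori estimate and a counting argument carry this over to the nonlinear problem.

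The idea of excluding smooth solutions by means of an overdetermined linearization goes back to Morawetz's work on transonic flow \cite{Mor}. Smooth geodesics also fail to exist in the space of K\"ahler metrics, by different arguments of Lempert and Vivas \cite{LV} and Darvas \cite{Dar}. Our proof of minimality adapts the Hamilton--Jacobi duality of unbalanced optimal transport \cite{CPSV,LMS} to area measures. A different link between shapes and unbalanced transport appears in \cite{BHK}.

\section{Shape space and notation}\label{no}

\subsection{Immersions}\label{no:im}
We follow the conventions of \cite{BHM}. An immersion induces a metric $g$, a unit normal $\nu$, a Weingarten mapping $L$, the mean curvature $\mu=\Tr(L)$, and the nonnegative Laplacian $\Delta=-\Tr^g\nabla^2$. We write $\Phi,\Phi',\Phi''$ for the values at $\mu$, and $I=[0,1]$. The projection to shape space is $\pi$.

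The spaces $\Emb\subset\Imm$ carry the $C^\infty$-topology. They are Baire spaces, so the complement of a meager set is dense.

The map $(u,\varphi)\mapsto(f+u\nu)\circ\varphi$ is a homeomorphism from a neighborhood of $(0,\on{Id})$ in $C^\infty(M)\times\Diff(M)$ onto a neighborhood of $f$ in $\Imm$. This follows from the inverse function theorem for $(x,s)\mapsto f(x)+s\nu(x)$. The same holds for paths, with $u$ and $\varphi$ depending on $t$.

\subsection{Variational formulas}\label{no:va}
Under the normal variation $w\nu$ one has \cite[section~4]{BHM}
\begin{align*}
\delta g&=-2w\,g(L\cdot,\cdot),&\delta\vol(g)&=-w\mu\vol(g),\\
\delta\nu&=-Tf.\grad w,&\delta\mu&=-\Delta w+\Tr(L^2)w.
\end{align*}
The variation $\delta L$ is of second order in $w$.

\subsection{The geodesic equation}\label{no:ge}
Write $f_t=a\nu+Tf.f_t^\top$ and $D_t=\p_t-f_t^\top$. Every path can be made horizontal, i.e., $f_t^\top=0$, by a time dependent reparametrization. By \cite[section~6]{BHM}, $f$ is a geodesic if and only if
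\begin{equation}\label{geo}
\begin{aligned}
\mathcal E(f):={}&\Phi D_ta-\Phi'|da|^2+\tfrac12a^2\Delta\Phi'-2a\ip{d\Phi'}{da}\\
&-\tfrac12a^2\big(\Phi\mu-\Phi'\Tr(L^2)\big)=0 .
\end{aligned}
\end{equation}
The operator $\mathcal E$ is equivariant under time dependent orientation preserving reparametrizations. So at a geodesic its derivative vanishes on tangential variations. We define the \emph{Jacobi operator} $P=P_f$ by
\begin{equation}\label{jac}
d\mathcal E(f)h=-\Phi\,P\ip h\nu .
\end{equation}

\section{The zeros of the normal speed}

\subsection{Lemma (transport of zeros)}\label{ze:tr}
{\em Every geodesic has a reparametrization, equal to the identity at $t=0$, in which
$$a(t,x)=\rho(x)e^{q(t,x)},\qquad\rho=a(0,\cdot),$$
with $q$ smooth. If $f(0)$ and $f(1)$ are transversal to each other, then $\rho$ and $d\rho$ have no common zero.}

\smallskip
We call this parametrization \emph{adapted}. We call a geodesic \emph{regular} if $\rho^2+|d\rho|^2>0$ on $M$.

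\smallskip
{\em Proof}. Let $f$ be horizontal and put
$$T=\p_t-\frac{\Phi'}\Phi\grad a .$$
All terms of \eqref{geo} after the first two contain a factor $a$. Hence $Ta=ca$ for a smooth function $c$. Reparametrizing by the flow of $-(\Phi'/\Phi)\grad a$ turns $T$ into $\p_t$, and the first claim follows.

Suppose that $\rho(x)=0$ and $d\rho(x)=0$. Then $a$ and $da$ vanish along the flow line through $x$, so this flow line is constant. In the horizontal parametrization $f_t=a\nu$ and $\nu_t=-Tf.\grad a$ then vanish at $x$ for all $t$. Thus $f(0)$ and $f(1)$ are tangent at $x$. \qed

\subsection{Lemma (monotone paths)}\label{ze:mo}
{\em If a path of immersions has nowhere vanishing normal speed and embedded endpoints, then its endpoints are nested.}

\smallskip
{\em Proof}. The map $f:I\times M\to\R^n\subset S^n$ is a local diffeomorphism. For $i=0,1$, the hypersurface $f(i,M)$ divides $S^n$ into two closed domains, and $f$ maps a collar of $\{i\}\times M$ into one of them. Glue the other one to $I\times M$ along $\{i\}\times M$. We obtain a closed connected manifold with a local homeomorphism to $S^n$. This is a covering, so it is bijective. Hence the two glued domains are disjoint and one of them contains $\infty$. \qed

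\section{The Jacobi operator}

In this section $f$ is a geodesic in adapted parametrization.

\subsection{Lemma (normal form)}\label{ja:nf}
{\em There are smooth functions $\beta>0$ and $\kappa\ge0$ on $I\times M$ such that
$$\boxed{\begin{aligned}
Pw&=-w_{tt}+Sw+Kw+Rw,\\
Sw&=\Delta(\beta\rho^2\Delta w),\\
Kw&=-\on{div}\big(\kappa(|d\rho|^2\grad w-\ip{d\rho}{dw}\grad\rho)\big).
\end{aligned}}$$
Here $Rw$ is a linear combination, with smooth coefficients, of
\begin{equation}\label{rem}
w,\quad w_t,\quad\nabla w,\quad\rho\nabla^2w,\quad\rho\nabla w_t,\quad\rho^2\nabla^3w .
\end{equation}}

{\em Proof}. We compute in the horizontal parametrization. Write $\equiv$ for equality modulo the terms \eqref{rem}, with $a$ in place of $\rho$. This class of terms is invariant under time dependent reparametrizations.

The variation $w\nu$ gives $\delta a=w_t$ and $\delta f_t^\top=a\grad w-w\grad a$. Put $V=\Phi''\Delta w$. By section~\ref{no:va}, the first four terms of \eqref{geo} have variations
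\begin{align*}
\delta(\Phi D_ta)&\equiv\Phi w_{tt}-\Phi'a_t\Delta w,&
\delta(-\Phi'|da|^2)&\equiv|da|^2V-2\Phi'\ip{da}{dw_t},\\
\delta(\tfrac12a^2\Delta\Phi')&\equiv-\tfrac12a^2\Delta V,&
\delta(-2a\ip{d\Phi'}{da})&\equiv2a\ip{dV}{da}.
\end{align*}
The variation of the last term is $\equiv0$. Moreover,
$$|da|^2V-\tfrac12a^2\Delta V+2a\ip{dV}{da}\equiv-\tfrac12\Delta(a^2V).$$
By section~\ref{ze:tr} we have $a_t=(\Phi'/\Phi)|da|^2+ca$, and
$$T^2w\equiv w_{tt}-2\frac{\Phi'}\Phi\ip{da}{dw_t}+\Big(\frac{\Phi'}\Phi\Big)^2\nabla^2w(\grad a,\grad a).$$
Together these give
$$Pw\equiv-T^2w+\Delta\Big(\frac{\Phi''a^2}{2\Phi}\Delta w\Big)+\Big(\frac{\Phi'}\Phi\Big)^2\big(|da|^2\Delta w+\nabla^2w(\grad a,\grad a)\big).$$
In the adapted parametrization $T=\p_t$ and $da=e^q(d\rho+\rho\,dq)$. The claim follows with $\beta=e^{2q}\Phi''/(2\Phi)$ and $\kappa=(e^q\Phi'/\Phi)^2$. \qed

\subsection{Lemma (a priori estimate)}\label{ja:est}
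{\em Let $f$ be regular. For all $w\in C^\infty(I\times M)$ vanishing at $t=0,1$,
$$\|w\|_{H^2(I\times M)}\le C\big(\|Pw\|_{L^2}+\|w\|_{L^2}\big).$$
For some integer $k$, the same $C$ works for all geodesics in a $C^k$-neighborhood of $f$.}

\smallskip
{\em Proof}. Let $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\vol(g)\,dt)$. Let $\|\cdot\|_j$ be the norm of $L^2(I,H^j(M))$ for a fixed metric on $M$. Put
\begin{align*}
N&=\|w_{tt}\|+\|w\|_2+\|\rho w\|_3+\|\rho^2w\|_4,\\
N_0&=\|w_t\|+\|\rho w_t\|_1+\|w\|_1+\|\rho w\|_2+\|\rho^2w\|_3 .
\end{align*}
By the Leibniz rule, $\|\rho\nabla^3w\|+\|\rho^2\nabla^4w\|\le CN$, and each term in \eqref{rem} has norm at most $CN_0$.

If $v$ vanishes at $t=0,1$, integration by parts gives $\|v_t\|^2\le C\|v_{tt}\|\|v\|$ and $\|v_t\|_1^2\le C\|v_{tt}\|\|v\|_2$. We apply this to $v=w$ and $v=\rho w$ and interpolate on $M$. For every $\eta>0$ we get
\begin{equation}\label{interp}
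\|w\|_{H^2(I\times M)}\le CN,\qquad N_0\le\eta N+C_\eta\|w\|.
\end{equation}

\emph{The cross terms.} For each $t$ the operators $S$ and $K$ are symmetric and nonnegative. Since $\rho$ does not depend on $t$, both $(S+K)w$ and $[\p_t,S+K]w$ are combinations of $\rho^2\nabla^4w$, $\rho\nabla^3w$, and spatial derivatives of order at most two. Also $(S+K)w=0$ at $t=0,1$. Integrating by parts in $t$ yields
$$-(w_{tt},(S+K)w)\ge(w_t,(S+K)w_t)-CN_0N\ge-CN_0N.$$
Next let $v=\Delta w$. Then
$$(Sw,Kw)=(\beta\rho^2v,Kv)+(\beta\rho v,\rho[\Delta,K]w).$$
The commutator has order three, so the last term is bounded by $CN_0N$. Let $\mathsf k$ be the nonnegative bilinear form on $T^*M$ that defines $K$. It satisfies $\mathsf k(d\rho,\cdot)=0$. Therefore
$$(\beta\rho^2v,Kv)=\int_0^1\!\!\int_M\rho^2\big(\beta\,\mathsf k(dv,dv)+v\,\mathsf k(d\beta,dv)\big)\vol(g)\,dt\ge-CN_0N.$$
Expanding $\|-w_{tt}+Sw+Kw\|^2$, we obtain
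\begin{equation}\label{sq}
\|w_{tt}\|^2+\|Sw\|^2\le C\big(\|Pw\|^2+N_0^2+N_0N\big).
\end{equation}

\emph{Division by $\rho$.} For smooth $h$ on $M$ and $j=0,1$ we have Hardy's inequality
$$\|h\|_{H^j(M)}\le C\|\rho h\|_{H^{j+1}(M)}.$$
Indeed, near a zero of $\rho$ we can use $x=\rho$ as a coordinate. Then $h(x,y)=\int_0^1(xh)_x(sx,y)\,ds$, and Minkowski's inequality applies because $\int_0^1s^{-1/2}ds<\infty$. Using this twice, and the elliptic estimate for $\Delta$, we get
$$\|v\|+\|\rho v\|_1+\|\rho^2v\|_2\le C\|\beta\rho^2v\|_2\le C(\|Sw\|+N_0).$$
Now $\Delta(\rho w)-\rho v$ is a combination of $w$ and $\nabla w$. Likewise $\Delta(\rho^2w)-\rho^2v$ is a combination of $w$ and $\nabla(\rho w)$. Applying the elliptic estimate in turn to $w$, $\rho w$, and $\rho^2w$ gives
$$\|w\|_2+\|\rho w\|_3+\|\rho^2w\|_4\le C(\|Sw\|+N_0).$$
With \eqref{sq} and \eqref{interp} this proves $N\le C(\|Pw\|+\|w\|)$.

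The constants depend only on finitely many derivatives of $f$ and on positive lower bounds for $g$, $\Phi$, $\Phi''$, and $\rho^2+|d\rho|^2$. The same is true of the bounds for the reparametrization in section~\ref{ze:tr}. This gives the uniformity. \qed

\subsection{Lemma (rigidity of the model equation)}\label{ja:model}
{\em Let $J$ be an open interval. Let $W$ be a distribution on $J\times\R$ with
$$W_{tt}=(x^2W_{xx})_{xx},\qquad W_{xx}\in L^2(J\times\R).$$
Then $W_{xx}=0$.}

\smallskip
{\em Proof}. The function $V=W_{xx}$ satisfies $V_{tt}=\p_x^4(x^2V)$. Its Fourier transform in $x$ satisfies $\hat V_{tt}+\xi^4\hat V_{\xi\xi}=0$. For $\eta>0$ put
$$\Psi(t,\eta)=\eta\,\hat V(t,1/\eta).$$
At $\xi=1/\eta$ we have $\hat V=\xi\Psi$ and $\hat V_{\xi\xi}=\xi^{-3}\Psi_{\eta\eta}$. Hence
$$\Psi_{tt}+\Psi_{\eta\eta}=0,\qquad\int_J\int_0^\infty\frac{|\Psi|^2}{\eta^4}\,d\eta\,dt=\int_J\int_0^\infty|\hat V|^2\,d\xi\,dt<\infty.$$
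Extend $\Psi$ by zero to $\eta\le0$. The extension is weakly harmonic. To see this, multiply a test function by a cutoff which vanishes for $\eta\le\delta$ and equals $1$ for $\eta\ge2\delta$. The error is at most $C\delta^{-2}$ times the integral of $|\Psi|$ over a bounded part of $\{0<\eta<2\delta\}$. By the Cauchy--Schwarz inequality this is $O(\delta^{1/2})$.

So the extension is real analytic on $J\times\R$ and vanishes for $\eta<0$. Thus $\hat V=0$ for $\xi>0$. The same argument applies to $\xi<0$. \qed

\subsection{Lemma (obstructed boundary values)}\label{ja:obs}
Call $e\in C^\infty(M)$ \emph{$C_0$-admissible} if there is $w\in H^2(I\times M)$ such that $Pw=0$ in the sense of distributions, $w(1)=e$, and
$$\|w\|_{H^2}\le C_0\big(\|z\|_{H^2}+\|Pz\|_{L^2}\big)$$
for all smooth $z$ with $z(0)=0$ and $z(1)=e$.

\smallskip
{\em Let $f$ be regular and not monotone. For every $C_0$ and every integer $d\ge1$ there is a $d$-dimensional subspace of $C^\infty(M)$ which contains no nonzero $C_0$-admissible function.}

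\smallskip
{\em Proof}. Near a zero of $\rho$ choose coordinates $(x,y)\in\R\times\R^{n-2}$ with
$$x=\rho\cdot\big(\beta^{-1/2}|d\rho|^{-2}\big)\big|_{t=1}.$$
Then
\begin{equation}\label{norm}
\beta\rho^2|dx|^4=x^2\big(1+O(|x|+1-t)\big).
\end{equation}
Fix a smooth function $\chi(y)$ of small support with $\int\chi^2dy=1$. For $n=2$ there is no $y$, and $\chi=1$. Fix a normed $d$-dimensional space $\mathcal V\subset C_c^\infty(\R)$. We claim that
$$\{e(\lambda x)\chi(y):e\in\mathcal V\}$$
has the required property for large $\lambda$.

Otherwise there are $\lambda\to\infty$ and unit vectors $e_\lambda\in\mathcal V$ such that $e_\lambda(\lambda x)\chi(y)$ is admissible, with solution $w_\lambda$. We may assume $e_\lambda\to e\ne0$. Take $\theta\in C_c^\infty(\R)$ with $\theta(0)=1$, and put $z=\theta(\lambda(1-t))e_\lambda(\lambda x)\chi(y)$. Its support has measure $O(\lambda^{-2})$, and $\rho=O(\lambda^{-1})$ there. So $Pz$ and the derivatives of $z$ up to order two are $O(\lambda^2)$. Hence
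$$\|w_\lambda\|_{H^2}\le C\lambda .$$

\emph{The limit.} Define
$$W_\lambda(t,x)=\int w_\lambda(1-t/\lambda,\,x/\lambda,\,y)\,\chi(y)\,dy .$$
The domains of these functions exhaust $[0,\infty)\times\R$. Their second derivatives are bounded in $L^2$, and $W_\lambda(0,\cdot)=e_\lambda$. By Poincar\'e's inequality, $W_\lambda$ is bounded in $H^2_{\rm loc}([0,\infty)\times\R)$ modulo affine functions. Since the traces at $t=0$ are bounded, it suffices to subtract a multiple $c_\lambda t$. A subsequence of $W_\lambda-c_\lambda t$ converges weakly in $H^2_{\rm loc}$ to some $W$ with
$$W_{xx}\in L^2((0,\infty)\times\R),\qquad W(0,\cdot)=e .$$

\emph{The limit equation.} Let $\zeta\in C_c^\infty((0,\infty)\times\R)$. We test $Pw_\lambda=0$, with respect to $\vol(g)\,dt$, against
$$\zeta_\lambda=\zeta(\lambda(1-t),\lambda x)\,\chi(y)/\sqrt{\det g}.$$
Its support $\Omega_\lambda$ has measure $O(\lambda^{-2})$, and $|x|+1-t=O(\lambda^{-1})$ there. Three kinds of integrals over $\Omega_\lambda$ tend to zero:
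\begin{enumerate}
\item A second derivative of $w_\lambda$ times a function of size $O(\lambda^{-1})$. The integral is $O(\lambda\cdot\lambda^{-2})$.
\item A derivative of $w_\lambda$ of order at most one times a bounded function. Indeed, $H^1\subset L^p$ for some $p>2$, so H\"older's inequality gives $\|w_\lambda\|_{H^1(\Omega_\lambda)}=o(\lambda)$.
\item A second derivative of $w_\lambda$ containing some $\p_{y_i}$, times a function supported in $\Omega_\lambda$ which is bounded together with its $y$-derivatives. Integration by parts reduces this to (2).
\end{enumerate}
The term $(Rw_\lambda,\zeta_\lambda)$ is of types (1) and (2), after one integration by parts in $\rho^2\nabla^3w_\lambda$. The coefficient of $\p_x^2$ in $K$ vanishes at $x=0$, so $(Kw_\lambda,\zeta_\lambda)$ is of types (1)--(3). Finally, $(Sw_\lambda,\zeta_\lambda)=(\Delta w_\lambda,\beta\rho^2\Delta\zeta_\lambda)$, and by \eqref{norm}
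$$\beta\rho^2\,\Delta\zeta_\lambda\sqrt{\det g}=-|dx|^{-2}(\lambda x)^2\,\zeta_{xx}(\lambda(1-t),\lambda x)\,\chi(y)+O(\lambda^{-1}).$$
So only the part $-|dx|^2\p_x^2w_\lambda$ of $\Delta w_\lambda$ contributes in the limit. After changing variables we find
$$\iint\big(-(W_\lambda)_{tt}\,\zeta+x^2(W_\lambda)_{xx}\,\zeta_{xx}\big)\,dx\,dt\to0 .$$
Thus $W$ solves the model equation, and $W_{xx}=0$ by section~\ref{ja:model}. Its trace $e$ is then affine and compactly supported. This contradicts $e\neq0$. \qed

\section{Non-existence of geodesics on $B_i(M,\R^n)$}

We do not know that geodesics are unique or depend continuously on their endpoints. So we cannot differentiate them with respect to the endpoint. The following proof uses a counting argument instead.

\subsection{Lemma (endpoints of nearby geodesics)}\label{non:loc}
{\em Let $f$ be a regular geodesic which is not monotone. Then $f$ has a $C^\infty$-neighborhood $\mathcal U$ such that
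$$\{\tilde f(1):\tilde f\in\mathcal U\text{ is a geodesic and }\tilde f(0)=f(0)\}$$
is nowhere dense in $\Imm$.}

\smallskip
{\em Proof}. We may assume that $f$ is adapted. Let $\mathcal F(u)=\mathcal E(f+u\nu)$. This is a smooth nonlinear differential operator of order four on $I\times M$. For a large fixed $k$ put
$$\mathcal S_\delta=\{u\in C^\infty(I\times M):\mathcal F(u)=0,\ u(0)=0,\ \|u\|_{C^k}<\delta\}.$$
By section~\ref{no:im} it suffices to show that $\{u(1):u\in\mathcal S_\delta\}$ is nowhere dense in $C^\infty(M)$ for some $\delta>0$.

\emph{An estimate for differences.} Let $\delta$ be small and $u\in\mathcal S_\delta$. By \eqref{jac}, $d\mathcal F(u)$ is the Jacobi operator of $f+u\nu$, composed on both sides with multiplication by positive functions. So section~\ref{ja:est} holds for $d\mathcal F(u)$, uniformly in $u$.

The inclusion $H^2\subset L^2$ is compact. Hence for each $\eta>0$ there is an orthogonal projection $\Pi$ of $L^2$, of finite rank $D$, with $\|w\|_{L^2}\le\eta\|w\|_{H^2}+\|\Pi w\|_{L^2}$. We fix $\eta$ so small that the first term can be absorbed in the estimate of section~\ref{ja:est}. Applying that estimate to $w-z$, we get
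$$\|w\|_{H^2}\le C\big(\|d\mathcal F(u)w\|_{L^2}+\|\Pi w\|_{L^2}+\|z\|_{H^2}+\|d\mathcal F(u)z\|_{L^2}\big)$$
whenever $w$ and $z$ are smooth and agree at $t=0,1$.

For $u,u'\in\mathcal S_\delta$, Taylor's formula, the Sobolev embedding, and interpolation give
$$\|d\mathcal F(u)(u'-u)\|_{L^2}\le C\|u'-u\|_{C^4}^2\le C\|u'-u\|_{L^2}\|u'-u\|_{C^k}.$$
So every multiple $w$ of $u'-u$ satisfies
\begin{equation}\label{quad}
\|d\mathcal F(u)w\|_{L^2}\le C\delta\|w\|_{L^2}.
\end{equation}
For small $\delta$ it therefore satisfies
\begin{equation}\label{diff}
\|w\|_{H^2}\le C_1\big(\|\Pi w\|_{L^2}+\|z\|_{H^2}+\|d\mathcal F(u)z\|_{L^2}\big),
\end{equation}
with $C_1$ and $\Pi$ independent of $\delta$.

\emph{Counting.} Suppose that for every $\delta>0$ the terminal values of $\mathcal S_\delta$ are dense in a nonempty open set $\mathcal O_\delta\subset C^\infty(M)$. Let $\mathcal V\subset C^\infty(M)$ be any subspace of dimension $D+1$, with the $C^4$-norm.

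Fix $\delta$. For small $s>0$, the set $\mathcal O_\delta$ contains at least $c_\delta s^{-D-1}$ points of one translate of $\mathcal V$, with mutual distances at least $s$. For each of these points choose $u\in\mathcal S_\delta$ whose terminal value is within $s^2$ of it in $C^4$. The vectors $\Pi u$ lie in a bounded subset of a $D$-dimensional space. This subset can be covered by $C(\delta s)^{-D}$ sets of diameter $\delta s$. So if $s<\delta$ is small enough, two different points have solutions $u_\delta,u_\delta'$ with
$$\|\Pi(u'_\delta-u_\delta)\|_{L^2}\le\delta s.$$
Let $\ell\ge s$ be the distance between the two points, and put $w_\delta=(u_\delta'-u_\delta)/\ell$. Then $w_\delta(0)=0$ and $\|\Pi w_\delta\|_{L^2}\le\delta$. Also $w_\delta(1)$ is within $2\delta$ of the unit sphere of $\mathcal V$.

\emph{Passing to the limit.} Along a sequence $\delta\to0$ we have $w_\delta(1)\to e$ in $C^4$, where $e$ is a unit vector of $\mathcal V$. Let $z$ be smooth with $z(0)=0$ and $z(1)=e$. We use $z+t(w_\delta(1)-e)$ in \eqref{diff}. The coefficients of $d\mathcal F(u_\delta)$ converge in $C^{k-4}$ to those of $d\mathcal F(0)=-\Phi P$. Hence
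$$\limsup\|w_\delta\|_{H^2}\le C_0\big(\|z\|_{H^2}+\|Pz\|_{L^2}\big),\qquad C_0=C_1\big(1+\max_{I\times M}\Phi\big).$$
Let $w$ be a weak limit point of $w_\delta$ in $H^2$. Then $w(1)=e$, and $Pw=0$ by \eqref{quad}. So $e$ is $C_0$-admissible.

Thus every subspace of dimension $D+1$ contains a nonzero $C_0$-admissible function. This contradicts section~\ref{ja:obs}. \qed

\subsection{Theorem (generic non-existence)}\label{th:non}
{\em For every $f_0\in\Imm(M,\R^n)$ there is a meager $\Diff(M)$-invariant set $\mathcal M\subset\Imm(M,\R^n)$ such that the following holds for all $f_1\notin\mathcal M$.
\begin{enumerate}
\item Every $G^\Phi$-geodesic from $\pi(f_0)$ to $\pi(f_1)$ is monotone.
\item If $f_0$ and $f_1$ are embeddings and are not nested, then there is no $G^\Phi$-geodesic in $B_i(M,\R^n)$ from $\pi(f_0)$ to $\pi(f_1)$. In particular, no smooth path between them minimizes the horizontal energy.
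\end{enumerate}
If $f_0$ is an embedding, then every $C^\infty$-neighborhood of $f_0$ contains a nonempty open set in which the generic element cannot be reached from $\pi(f_0)$ by a geodesic.}

\smallskip
{\em Proof}. Let $\mathcal M_0$ be the set of immersions that are not transversal to $f_0$. It is closed because $M$ is compact. It has empty interior because, by Sard's theorem, almost every translate of an immersion is transversal to $f_0$.

Let $\mathcal M_1$ be the set of endpoints of regular non-monotone geodesics starting at $f_0$. These geodesics form a subset of a separable metrizable space. So countably many of the neighborhoods from section~\ref{non:loc} cover them, and $\mathcal M_1$ is meager.

Time dependent reparametrization shows that $\mathcal M_1$ is invariant under the identity component of $\Diff(M)$. This group has countably many components. Hence
$$\mathcal M=\mathcal M_0\cup\big(\mathcal M_1\circ\Diff(M)\big)$$
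is meager and invariant.

Let $f_1\notin\mathcal M$. A geodesic from $\pi(f_0)$ to $\pi(f_1)$ can be parametrized to start at $f_0$. It is regular by section~\ref{ze:tr}, and its endpoint is not in $\mathcal M_1$. So it is monotone. This proves (1), and (2) follows from section~\ref{ze:mo}.

For the last claim let $e\in C^\infty(M)$ change sign. For small $\ep>0$, the embedding $f_0+\ep e\nu$ has points on both sides of $f_0(M)$. The same holds for all embeddings near it, so none of them is nested with $f_0$. \qed

\section{Geodesics between nested shapes}\label{ex}

It is convenient to parametrize short geodesics by $t\in[0,\ep]$. This changes the energy only by a constant factor.

\subsection{Theorem (existence)}\label{th:ex}
{\em Let $f_0\in\Imm(M,\R^n)$ have normal $\nu_0$, let $a_0\in C^\infty(M)$ be positive, and let $k\in\mathbb N$. There is $\ep_0>0$ such that for $0<\ep<\ep_0$ there is a monotone geodesic $f=f_0+u\nu_0$ on $[0,\ep]$ with
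$$u(0)=0,\qquad u(\ep)=\ep a_0.$$
The functions $u$ are bounded in $C^k([0,\ep]\times M)$ uniformly in $\ep$, and
$$\sup_t\big(\|u(t)\|_{C^k(M)}+\|u_t(t)-a_0\|_{C^k(M)}\big)\le C\ep^{1/2}.$$
The constants are locally uniform in $a_0$.}

\smallskip
{\em Proof}. Let $\nabla$ and $\Delta$ belong to $f_0$, and let $j^l$ denote spatial $l$-jets. For the graph $f_0+u\nu_0$, the metric $g$ and the function $\alpha=\ip{\nu_0}\nu$ depend only on $j^1u$. We have $a=\alpha u_t$, and $\mu-\alpha g^{ij}\nabla^2_{ij}u$ depends only on $j^1u$. So \eqref{geo} takes the form
\begin{equation}\label{graph}
u_{tt}=\Gamma(j^2u,u_t)\cdot\nabla^4u+F(j^3u,j^1u_t),\qquad\Gamma=\frac{\Phi''\alpha^2u_t^2}{2\Phi}\,g^{-1}\otimes g^{-1},
\end{equation}
with $F$ smooth. For $\Gamma_0=\Gamma(0,a_0)$ we have $\Gamma_0\cdot\nabla^4=\gamma\Delta^2$ with a smooth function $\gamma>0$.

Put $t=\ep\tau$ and $u=\ep(\tau a_0+z)$, so that $u_t=a_0+z_\tau$. We have to solve
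\begin{equation}\label{fix}
z_{\tau\tau}-\ep^2\gamma\Delta^2z=Q(z):=\ep^2(\Gamma-\Gamma_0)\cdot\nabla^4z+\ep^2\tau\,\Gamma\cdot\nabla^4a_0+\ep F
\end{equation}
with $z=0$ at $\tau=0,1$. Fix a multiple $s$ of $4$ with $s>2k+n$. Let $\mathcal X$ be the space of functions with these boundary values and with finite norm
$$\|z\|_\ep=\|z_{\tau\tau}\|_{L^2(I,H^s)}+\ep^2\|z\|_{L^2(I,H^{s+4})}.$$

\emph{Linear estimates.} The operator $B=\gamma\Delta^2$ is elliptic, nonnegative, and self-adjoint in $L^2(\gamma^{-1}\vol)$. So $\|(1+B)^{l/4}\cdot\|_{L^2}$ is equivalent to the $H^l$-norm. Expand $z$ in products of $\sin(j\pi\tau)$ with eigenfunctions of $B$. If $b$ is the eigenvalue, the left side of \eqref{fix} acts by the factor $-(j^2\pi^2+\ep^2b)$. So it defines an isomorphism $\mathcal X\to L^2(I,H^s)$, whose inverse is bounded uniformly in $\ep\le1$.

For a scalar function $v$ on $I$ vanishing at both ends, and for any $\omega>0$, the Sobolev and interpolation inequalities give
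$$\omega^{3/2}\sup|v|+\omega^{1/2}\sup|v'|\le C\big(\|v''\|_{L^2}+\omega^2\|v\|_{L^2}\big).$$
We apply this to the coefficient of each eigenfunction of $B$, with $\omega=\ep(1+b)^{1/2}$, and sum. The result is
\begin{equation}\label{trace}
\sup_\tau\big(\ep\|z\|_{H^{s+3}}+\|z_\tau\|_{H^{s+1}}\big)\le C\ep^{-1/2}\|z\|_\ep .
\end{equation}

\emph{Contraction.} Consider the ball $\|z\|_\ep\le r\ep$. By \eqref{trace}, the arguments $(j^3u,j^1u_t)$ stay within $C_r\ep^{1/2}$ of $(0,j^1a_0)$ in the algebra $C(I,H^s)$. They depend on $z$ with Lipschitz constant $C\ep^{-1/2}$. So for small $\ep$,
$$\|Q(z)\|_{L^2(I,H^s)}\le C\ep+C_r\ep^{3/2},\qquad\|Q(z)-Q(z')\|_{L^2(I,H^s)}\le C_r\ep^{1/2}\|z-z'\|_\ep,$$
with $C$ independent of $r$. We choose $r$ large and then $\ep$ small. The contraction principle gives a solution $z$.

The bounds on $u$ and $u_t-a_0$ follow from \eqref{trace}. In particular $u_t>0$. Differentiating \eqref{graph} then bounds $\p_t^j\nabla^lu$ for $2j+l\le2k$. All constants are locally uniform in $a_0$.

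\emph{Smoothness.} We use Angenent's parameter trick \cite{Ang}. Let $X_1,\dots,X_m$ be vector fields spanning $TM$, and let $\varphi_p$ be the time one flow of $\sum p_iX_i$. Then $z\circ\varphi_p$ solves \eqref{fix} for the data $(f_0\circ\varphi_p,a_0\circ\varphi_p)$. This equation depends smoothly on $(p,z)\in\R^m\times\mathcal X$. Its derivative in $z$ is invertible at our solution, by the contraction estimate. The map $p\mapsto z\circ\varphi_p\in\mathcal X$ is continuous, so by the implicit function theorem it is smooth near $p=0$. Hence all spatial derivatives of $z$ lie in $\mathcal X$. Smoothness in $\tau$ follows from \eqref{fix}. \qed

\smallskip
Equation \eqref{fix} has a formal power series solution in $\ep$ for every $a_0$, whatever its sign. Each coefficient is obtained from the earlier ones by integrating twice in $\tau$. So the obstruction of section~\ref{th:non} does not appear at any finite order in $\ep$.

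\section{Shortest paths for the $G^A$-metric}\label{min}

Now let $\Phi=1+A\mu^2$. For an immersion $f$ and $a\in C^\infty(M)$ put
$$\sigma=\frac{a^2}2-Aa\Delta a+\frac{A\Tr(L^2)a^2}{\Phi}+\frac{A^2\mu}{\Phi}\big(2\mu|da|^2+4a\ip{d\mu}{da}-a^2\Delta\mu\big).$$
Along a horizontal geodesic, \eqref{geo} and $\mu_t=-\Delta a+\Tr(L^2)a$ give
\begin{equation}\label{sigma}
\sigma=A(\mu a)_t+\tfrac12(1-A\mu^2)a^2 .
\end{equation}

\subsection{Lemma (energy identity)}\label{min:id}
{\em Let $U$ be a smooth time dependent function and $Y$ a smooth time dependent vector field on $\R^n$. For unit vectors $\xi\in\R^n$ put
$$Z(t,x,\xi)=-U_t-\frac{U^2}{2A}-\frac12\big(\ip{\nabla U}\xi+\on{div}Y\big)^2-\ip{Y_t}\xi .$$
Then every path of immersions $f$ on $[0,\ep]$ satisfies
\begin{align*}
E(f)={}&\Big[\int_M\big(U+\ip Y\nu\big)\vol(g)\Big]_0^\ep+\int_0^\ep\!\!\int_MZ(t,f,\nu)\vol(g)\,dt\\
&+\frac12\int_0^\ep\!\!\int_M\Big(\big(a-\ip{\nabla U}\nu-\on{div}Y\big)^2+\frac{(A\mu a+U)^2}A\Big)\vol(g)\,dt .
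\end{align*}}

{\em Proof}. We may assume that $f$ is horizontal. The time derivative of the integral in brackets is
$$\int_M\big(U_t+a\ip{\nabla U}\nu-\mu aU+\ip{Y_t}\nu+a\on{div}Y\big)\vol(g).$$
Subtract this from $\frac12\int_M(a^2+A\mu^2a^2)\vol(g)$ and complete both squares. \qed

\subsection{Theorem (minimality and uniqueness)}\label{th:min}
{\em Let $f_0$ be an embedding and $a_0>0$. Assume that the pair $(f_0,a_0)$ satisfies
\begin{equation}\label{cond}
\boxed{\ \sigma>A^2\,|d(\mu a)|^2\quad\text{on }M.\ }
\end{equation}
Then for small $\ep$ the geodesic of section~\ref{th:ex} minimizes energy and length among all smooth paths in $B_i(M,\R^n)$ from $\pi(f_0)$ to $\pi(f_0+\ep a_0\nu_0)$. It is the only such path that minimizes energy. The bound on $\ep$ is locally uniform in $a_0$.}

\smallskip
{\em Proof}. Take $k$ large in section~\ref{th:ex}, parametrize the geodesic $f$ horizontally, and let $\Sigma_t=f(t,M)$. For small $\ep$, condition \eqref{cond} holds along $f$ with a uniform margin. Let $r(t,\cdot)$ be the signed distance to $\Sigma_t$, increasing in the direction $\nu$. Fix $\delta>0$, independent of $\ep$, such that the tubular coordinates of $\Sigma_t$ are uniformly controlled on $\{|r|<3\delta\}$. Fix a cutoff function on $\R^n$ which is supported in $\{|r(0,\cdot)|<2\delta\}$ and equals $1$ on $\mathcal N=\{|r(0,\cdot)|<\delta\}$.

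\emph{Choice of $U$ and $Y$.} Extend $a$ and $\mu$ constantly along the normals of $\Sigma_t$. Let $U_0$ be the product of $-A\mu a+ra$ with the cutoff. Let $\omega$ be a smooth function of $r$ which equals $r^2$ near $0$, is positive for $r\ne0$, and is constant for $|r|\ge\delta/2$. For a constant $\Lambda>0$, to be chosen below, put
$$U=U_0-\Lambda t\,\omega .$$
On $\Sigma_t$ we have
$$U=-A\mu a,\qquad\nabla U=a\nu+b,\qquad b:=-A\,Tf.\grad(\mu a).$$

Define $X=\sigma\nu-ab$ on $\Sigma_t$ and extend it constantly along the normals. Add a field $h\nabla r$, with $h=0$ on $\Sigma_t$, so that the sum is divergence free. This amounts to a linear ordinary differential equation for $h$ on each normal segment. Multiply the sum by the cutoff, and call the result $X$ again.

Choose a smooth vector field $Y_0$ with flux $\int_{\Sigma_0}\ip{Y_0}\nu=-1$, whose divergence is supported in a small ball enclosed by $\Sigma_0$ and disjoint from $\mathcal N$. Put
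$$Y=Y_0+\int_0^tX\,dt.$$
Then $\on{div}Y=0$ on $\mathcal N$. So both squares in section~\ref{min:id} vanish along $f$.

\emph{The function $Z$ on $\Sigma_t$.} Differentiating $U(t,f)=-A\mu a$ gives $U_t+a^2=-A(\mu a)_t$. By \eqref{sigma},
$$-U_t-\frac{U^2}{2A}=\sigma+\frac{a^2}2 .$$
Write $\xi=\nu\cos\theta+e\sin\theta$ with a unit tangent vector $e$, and let $b_e=\ip be$. On $\Sigma_t$ we get
\begin{align*}
Z&=\sigma+\tfrac12a^2-\tfrac12(a\cos\theta+b_e\sin\theta)^2-\sigma\cos\theta+ab_e\sin\theta\\
&=(1-\cos\theta)\Big(\sigma-b_e^2+\big(a\cos\tfrac\theta2+b_e\sin\tfrac\theta2\big)^2\Big).
\end{align*}
So $Z(t,f,\nu)=0$, and \eqref{cond} gives $Z(t,f,\xi)\ge c|\xi-\nu|^2$ with $c>0$ independent of $\ep$ and $\Lambda$.

Now differentiate the identity of section~\ref{min:id} at $f$ in the direction $w\nu$, where $w$ has compact support in $(0,\ep)\times M$. The derivative of $E$ vanishes because $f$ is a geodesic. The squares do not contribute. Neither do the variations of $\nu$ and $\vol(g)$, because $Z(t,f,\cdot)$ takes its minimum $0$ at $\nu$. What remains is $\iint w\,\p_rZ(t,f,\nu)\vol(g)\,dt=0$, where $\p_r$ is the normal derivative in $x$ with $\xi$ fixed. Hence
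$$\p_rZ(t,f,\nu)=0 .$$

\emph{The function $Z$ away from $\Sigma_t$.} Write $Z=\Lambda\omega+Z'$. In $Z'$ the constant $\Lambda$ occurs only in the product $\Lambda t$. So if $\Lambda\ep\le1$, then $Z'$ is bounded in $C^2$ with respect to $(x,\xi)$, independently of $\Lambda$ and $\ep$. Also $Z'$ agrees with $Z$ to first order on $\Sigma_t$. For $|r|\le\delta/2$, Taylor expansion along the normals gives
$$Z'\ge c|\xi-\nu|^2-C|r|\,|\xi-\nu|-Cr^2\ge-C'r^2 .$$
Elsewhere $Z'$ is bounded and $\omega$ is a positive constant. Thus $Z'\ge-C''\omega$ on all of $\R^n$. We choose $\Lambda=C''+1$ and then $\ep\le1/\Lambda$. This yields
$$Z\ge\omega\ge0 .$$

\emph{Comparison.} Let $\tilde f$ be any path between the same shapes, parametrized so that $\tilde f(0)=f_0$. Its normal at $t=\ep$ is either $\nu$ or $-\nu$. In the first case the boundary terms in section~\ref{min:id} are the same for $f$ and $\tilde f$. In the second case they are larger for $\tilde f$, because $\int_{\Sigma_\ep}\ip Y\nu=-1+O(\ep)<0$. Therefore
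$$E(\tilde f)\ge E(f)+\int_0^\ep\!\!\int_M\omega(t,\tilde f)\vol(\tilde g)\,dt .$$
So $f$ minimizes energy. If $E(\tilde f)=E(f)$, then $\tilde f(t,M)\subset\Sigma_t$ for all $t$. Then $\tilde f(t)=f(t)\circ\varphi_t$, where $\varphi_t$ is a local diffeomorphism homotopic to the identity. It is therefore a diffeomorphism, and $\pi\circ\tilde f=\pi\circ f$.

Finally, the squared length of a path is the infimum of $2\ep E$ over its reparametrizations in time. So $f$ also minimizes length. \qed

\subsection{Special cases}
As $A\to0$ we have $\sigma\to a^2/2$, while the right side of \eqref{cond} tends to zero. So for any embedding $f_0$ and any $a_0>0$, condition \eqref{cond} holds once $A$ is small.

For a round sphere and constant $a$ the right side vanishes, and
$$\sigma=a^2\Big(\frac12+\frac{A\Tr(L^2)}{1+A\mu^2}\Big)>0$$
for every $A$. So short pieces of the geodesic of concentric spheres from \cite{MM06,BHM} are shortest paths in all of $B_i(M,\R^n)$. Since \eqref{cond} is an open condition, every neighborhood of a round sphere contains an open set of shapes that are joined to it by a unique minimizing geodesic. By section~\ref{th:non}, the same neighborhood contains an open set in which the generic shape is joined to the sphere by no geodesic.

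\end{document}
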